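# On the Complexity of Orthogonal Circle Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an *arrangement of orthogonal circles*, any two circles are either disjoint or cross at right angles. We prove that recognizing the intersection graphs of these arrangements is ∃ℝ-complete, even for graphs of maximum degree at most 24. This settles a problem left open by Chaplick, Förster, Kryven and Wolff, who proved NP-hardness for the variant with equal radii. The ∃ℝ-completeness extends to orthogonal spheres in every fixed dimension.

## 1 Introduction

An *orthogonal circle representation* of a graph $G$, or *representation* for short, assigns a circle in the plane to each vertex. Adjacent vertices receive circles that cross at right angles, and non-adjacent vertices receive disjoint circles. Circles are curves here, so two disjoint circles may be nested. For example, the unit circles centered at the points of a triangular lattice with side length $\sqrt2$ represent the triangular grid.

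Chaplick, Förster, Kryven and Wolff [7] introduced these representations in 2019. They proved that it is NP-hard to decide whether a graph has a representation by *unit* circles, and they left the complexity for arbitrary radii open. The first result says little about the second problem: contact graphs of unit disks are hard to recognize [15], whereas contact graphs of arbitrary disks are just the planar graphs [14]. We are not aware of any previous hardness result for orthogonal circles of arbitrary radii. Our main result determines the complexity exactly:

**Theorem 1.** *Deciding whether a graph has an orthogonal circle representation is ∃ℝ-complete, even for graphs of maximum degree at most 24.*

Thus the problem is polynomial-time equivalent to deciding whether a system of polynomial equations has a real solution, see Section 2.3. In particular, it is NP-hard, and it is not in NP unless NP = ∃ℝ.

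Hardness proofs for circles often imitate a line arrangement by large circles that cross each other. Here this is not possible, because no four circles are pairwise orthogonal [7]. Instead, we compute with small gadgets attached to a triangular grid of circles. The key ingredient is the icosahedron graph, which describes the faces of the right-angled hyperbolic dodecahedron. Deleting one of its vertices leaves a flexible configuration, three of whose parameters satisfy $xy=2+1/z$. Nested circles carry these parameters across the grid without disturbing its rigidity.

### 1.1 Related Work

A graph with a representation contains no $K_4$ and no induced $C_4$, and it has at most $7n$ edges [7]. Carmesin and Schulz [6] improved this bound to $(4+5/11)n$ and constructed examples with $4n-O(\sqrt n)$ edges. They also proved that the graph is planar if no two circles are nested. That case is closely related to Andreev's theorem on hyperbolic polyhedra [2]. In general, arbitrarily large clique minors occur [7]. Orthogonal circular arcs have also been studied as edges of graph drawings [8].

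Several other problems about circles are ∃ℝ-complete. They include recognizing unit disk graphs [12], disk graphs [16] and penny graphs [15], and realizing a pseudocircle arrangement by circles [10, 13] or by unit circles [3]. See [18] for a survey.

Our proof adapts three known techniques. Scaling all variables into a tiny range is used by Abrahamsen, Adamaszek and Miltzow [1]. Our removal of crossings from a system of equations is a multiplicative version of a gadget of Dobbins, Kleist, Miltzow and Rzążewski [9]. Finally, we read circles orthogonal to a common circle as hyperbolic lines, as Jungeblut [11] does in his hardness proof for Lombardi drawings.

## 2 Preliminaries

We collect the standard facts that the reduction needs.

### 2.1 Circle Geometry

The polynomials $F(p)=\lambda|p|^2-2b\cdot p+\gamma$ on $\mathbb R^2$ form a four-dimensional vector space. It carries the bilinear form
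$$\langle F,F'\rangle=b\cdot b'-\tfrac12(\lambda\gamma'+\lambda'\gamma)$$
of signature $(3,1)$. We write $q(F)=\langle F,F\rangle$. For the polynomials $[m,\rho]=|p-m|^2-\rho$ we have
$$\langle[m,\rho],[m',\rho']\rangle=\tfrac12\left(\rho+\rho'-|m-m'|^2\right).\tag{1}$$

If $\lambda\ne0$ and $q(F)>0$, then the zero set of $F$ is a circle of radius $\sqrt{q(F)}/|\lambda|$. We use the same letter for the circle and the vector. If $\lambda\neq0$ and $q(F)=0$, the zero set is a point. By (1), two circles $F,F'$ are

- orthogonal if and only if $\langle F,F'\rangle=0$, and
- disjoint if and only if $\langle F,F'\rangle^2>q(F)q(F')$, that is, if they span a plane of signature $(1,1)$.

We call two vectors with $\lambda>0$ and $q\ge0$ *separated* if $\langle F,F'\rangle<-\sqrt{q(F)q(F')}$. This means that their closed disks are disjoint.

Let $e_1,e_2,e_3$ be pairwise orthogonal circles, scaled so that $q=1$ and $\lambda>0$. There is a unique vector $V$ orthogonal to all three with $q(V)=-1$ and $\lambda>0$. We call it their *apex*. The vectors $V,e_1,e_2,e_3$ form an orthogonal basis.

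### 2.2 Hyperbolic Geometry

For a circle $e$, the vectors $V\perp e$ with $q(V)=-1$ and $\lambda>0$ form a model of the hyperbolic plane. Distances satisfy $\cosh d(V,V')=-\langle V,V'\rangle$. Each circle $F$ orthogonal to $e$ defines the hyperbolic line $\{V: V\perp F\}$. Orthogonal circles define perpendicular lines, and disjoint circles define disjoint lines.

A convex right-angled hyperbolic hexagon with consecutive side lengths $l_0,\dots,l_5$ satisfies the following identities [4, Theorem 2.4.1], with indices modulo 6:
$$\cosh l_{i+3}=\sinh l_{i-1}\sinh l_{i+1}\cosh l_i-\cosh l_{i-1}\cosh l_{i+1},\tag{2}$$
$$\frac{\sinh l_0}{\sinh l_3}=\frac{\sinh l_2}{\sinh l_5}=\frac{\sinh l_4}{\sinh l_1}.\tag{3}$$

### 2.3 Complexity Class ∃ℝ

The *existential theory of the reals* asks whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. The class ∃ℝ consists of the problems that reduce to it by a polynomial-time many-one reduction. It lies between NP and PSPACE [5]. We reduce from the following problem.

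**Theorem 2 (Schaefer [17]).** *Given a finite set $Q$ of integer polynomials of degree at most two, it is ∃ℝ-complete to decide whether they have a common root in the closed unit ball.*

## 3 Complexity of Recognition

The reduction has three ingredients. First we rewrite $Q$ using only equations that orthogonal circles can express. Then we describe gadgets for these equations, which communicate correctly as long as the underlying grid is undistorted. Finally we force the grid to be undistorted.

### 3.1 Golden Systems

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=2+1/\varphi$. A *golden system* consists of positive real variables, one of which is the *input*, and constraints of the forms
$$x=\varphi\qquad\text{and}\qquad xy=2+1/z\quad(x,y,z\text{ distinct variables}).$$
It is *planar* if its variable–constraint incidence graph is planar. Setting every variable to $\varphi$ always gives a solution, so the question is whether the input can take another value.

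**Lemma 3.** *From an instance $Q$ of the problem in Theorem 2, one can compute in polynomial time a planar golden system $S_Q$ with the following properties.*

1. *If $S_Q$ has a solution whose input differs from $\varphi$, then $Q$ is a yes-instance.*
2. *For every $\varepsilon>0$ there is an $\varepsilon'>0$, independent of $Q$, such that for a yes-instance $Q$ every input value within $\varepsilon'$ of $\varphi$ extends to a solution with all values within $\varepsilon$ of $\varphi$.*

The proof is in Appendix A.1.

### 3.2 Gadgets on a Grid

Take two vectors of length $\sqrt2$ at an angle of $120^\circ$ as the basis of a triangular lattice. The neighbors of the lattice point $(i,j)$ differ from it by $\pm(1,0)$, $\pm(1,1)$ and $\pm(0,1)$. The *frame* of size $n$ is the graph with a vertex $e_v$ for every point $v=(i,j)$ with $-2\le i,j\le n+2$, in which lattice neighbors are adjacent.

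The lattice triangles come in two orientations, *up* and *down*. Call two up-triangles *neighbors* if they share a lattice point. In that case exactly one down-triangle shares an edge with both. This relation turns the up-triangles into a second triangular grid $T$. Each face of $T$ surrounds either a lattice point or a down-triangle.

All gadgets derive from the icosahedron graph $I$. Its vertices are $e_i,X_i,N_i,M_i$ for $i\in\{1,2,3\}$, and its edges are
$$e_ie_j,\quad e_iX_j,\quad e_iN_i,\quad X_iN_j,\quad X_iM_i,\quad N_iM_j,\quad M_iM_j\qquad(i\ne j).$$

A *node* is an up-triangle of the frame, together with a numbering of its three points and one of four types. We attach the gadget of that type by identifying $e_1,e_2,e_3$ with the three frame vertices.

| Type | Gadget | Condition |
|---|---|---|
| gate | $I-M_3$ | $x_1x_2=2+1/x_3$ |
| constant | $I$ | $x_1=x_2=x_3=\varphi$ |
| seed | $I-M_3$, plus a vertex $K$ adjacent to $X_3,N_1,M_2$ | $x_1x_2=2+1/x_3$, and not all $x_i$ equal $\varphi$ |
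| coupler | the subgraph of $I$ induced by $e_1,e_2,e_3,X_1,X_2$, plus a full copy $I'$ of $I$ that shares exactly $e_3,X_1,X_2$ with it | $x_1x_2=\varphi^2$ |

We call $X_i$ the *corner* of the node at its $i$-th point. A coupler has only two corners. The conditions refer to numbers $x_i$ attached to the corners, which we define below.

Suppose that two nodes $t,t'$ both have a corner at the point $v$, and let $s$ be the down-triangle between them. A *link* at $v$ is a new vertex adjacent to these two corners and to the two frame vertices of $s$ other than $e_v$. We say that the link *uses* $s$, and we picture it as the edge $tt'$ of $T$.

A *board* $B$ consists of a frame, nodes on distinct triangles, and links that use distinct down-triangles. Let $G_B$ be the resulting graph. A frame vertex has at most six neighbors in the frame, at most five in each of three gadgets, and at most three among the links. Every other vertex has degree at most eight. Hence $G_B$ has maximum degree at most 24.

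Consider any representation of $G_B$. Scale the frame circles as in Section 2.1, and let $V_t$ be the apex of the three circles of a lattice triangle $t$. Fix a node with apex $V$. Throughout, $\{i,j,k\}=\{1,2,3\}$. The corner $X_i$ is orthogonal to $e_j$ and $e_k$ and differs from $e_i$. Since $q(X_i)>0$, we can scale it so that
$$X_i=V+a_i^{-1}e_i,\qquad 0<|a_i|<1.\tag{4}$$
The *value* of this corner is the positive number
$$x_i=\frac1{q(X_i)}=\frac{a_i^2}{1-a_i^2}.$$
We abbreviate $\alpha_i=1-a_i^2=1/(1+x_i)$.

**Lemma 4.** *In every representation of $G_B$, the values at each node satisfy the condition of its type.*

*Proof.* Consider first a node that is not a coupler. The vectors $e_i,X_j,X_k$ are linearly independent, so they determine their common neighbor $N_i$ up to scaling:
$$N_i=V+a_je_j+a_ke_k.\tag{5}$$
Likewise, $X_i,N_j,N_k$ are independent. So if $M_i$ is present, then up to scaling
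$$M_i=V+a_ie_i+\frac{\alpha_i}{a_j}e_j+\frac{\alpha_i}{a_k}e_k.\tag{6}$$
Since $a_k^{-2}=1+1/x_k$, we obtain
$$\langle M_i,M_j\rangle=-1+\alpha_i+\alpha_j+\frac{\alpha_i\alpha_j}{a_k^2}=\alpha_i\alpha_j\left(2+\frac1{x_k}-x_ix_j\right).\tag{7}$$

For a gate or a seed, the edge $M_1M_2$ therefore gives $x_1x_2=2+1/x_3$.

For a constant, (7) gives $x_1x_2x_3=2x_k+1$ for all $k$. So the three values equal a positive root of $x^3-2x-1=(x+1)(x^2-x-1)$, which is $\varphi$.

Suppose that all values of a seed equal $\varphi$. By (7), the vector $M_3$ defined by (6) is orthogonal to $M_1$ and $M_2$. It is also orthogonal to $X_3$ and $N_1$. The vectors $X_3,M_2,N_1$ are independent, because the first two are distinct circles orthogonal to the third. Hence $K$ is a multiple of $M_3$, and so $K$ crosses $M_1$. This is impossible, as these vertices are not adjacent.

For a coupler, (4) gives
$$\frac{\langle X_1,X_2\rangle^2}{q(X_1)q(X_2)}=x_1x_2.$$
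The left-hand side depends only on the two circles. The argument for constants, applied to $I'$ with its own apex, shows that it equals $\varphi^2$. ∎

**Lemma 5.** *Let a link between the nodes $t,t'$ use the down-triangle $s$. In every representation, its two corners have the same value if and only if $\langle V_t,V_s\rangle=\langle V_{t'},V_s\rangle$.*

*Proof.* Let the link be at $v$. As in (4), it can be written as $V_s+pe_v$ with $|p|>1$. It is orthogonal to the corners $V_t+e_v/a$ and $V_{t'}+e_v/a'$, so
$$p=-a\langle V_t,V_s\rangle=-a'\langle V_{t'},V_s\rangle.$$
Both inner products are negative. Thus they are equal if and only if $a^2=a'^2$. ∎

Conversely, suitable values can always be realized. The work lies in showing that all non-adjacent circles are disjoint, which we do in Appendix A.2.

**Lemma 6.** *There are absolute constants $\eta\in(0,1/25)$ and $x^\circ\in(\varphi,7/4)$ with the following property. Suppose that numbers are assigned to the corners of a board $B$ such that linked corners agree, all node conditions hold, and*

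1. *the numbers at gates lie in $[3/2,7/4]$,*
2. *the numbers at couplers, and at corners with two links, are within $\eta$ of $\varphi$, and*
3. *every seed has $x_1=x^\circ$ and $x_2=\varphi$.*

*Then $G_B$ has a representation.*

### 3.3 Enforcing the Grid

The frame alone is flexible, so linked corners might have different values. We now remove this flexibility using the gadgets that we already have.

Fix a representation. The *weight* of a lattice edge between two triangles $t,s$ of the frame is $-\langle V_t,V_s\rangle$. An interior point of the frame is *regular* if all six edges at it have weight 2. By Lemma 5, a link at a regular point joins corners of equal value.

To *clamp* a point $v$, we make the three up-triangles at $v$ constant nodes and link their corners at $v$ in pairs.

**Lemma 7.** *An interior point $v$ of the frame is regular in each of the following cases:*

1. *$v$ is clamped.*
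2. *Three alternating edges at $v$ have weight 2.*
3. *Three consecutive edges at $v$ have weight 2.*

*Proof.* The six frame neighbors of $e_v$ define lines $\ell_0,\dots,\ell_5$ in the hyperbolic plane of $e_v$. Consecutive lines are perpendicular, and all other pairs are disjoint. The six crossings are the apexes of the triangles at $v$, and they form a right-angled hexagon.

The four vertices not on $\ell_i$ lie in $\ell_{i+2}\cup\ell_{i+3}\cup\ell_{i+4}$. This set is connected and disjoint from $\ell_i$, so they lie on one side of $\ell_i$. Thus the hexagon is convex. If its side lengths are $l_0,\dots,l_5$, then the weights at $v$ are the numbers $\cosh l_i$.

In Case 1, all corners at $v$ have value $\varphi$. By Lemma 5 we may index the sides so that $l_0=l_1$, $l_2=l_3$ and $l_4=l_5$. The three equal ratios in (3) then have product 1, so all sides are equal. By (2), the common weight $c$ satisfies $c=(c^2-1)c-c^2$. Hence $c=2$.

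In Case 2, let $l_i$ be one of the other three sides. Then (2) reads $2=3\cosh l_i-4$, so $\cosh l_i=2$.

In Case 3, let the given sides be $l_5,l_0,l_1$. Then (2) gives $\cosh l_3=3\cdot2-4=2$, and Case 2 applies. ∎

A board is *anchored* if it clamps all points $(i,j)$ with
$$-1\le i,j\le n+1,\qquad \min(i,j)\le1,\qquad i+j\equiv0\pmod 3.$$
These points are pairwise non-adjacent, so different clamps share no triangle. The clamps do not touch the region $4\le i,j\le n$.

**Lemma 8.** *In every representation of an anchored board, all points $(i,j)$ with $0\le i,j\le n$ are regular.*

*Proof.* If $\min(i,j)=0$, then either the point or three alternating neighbors of it are clamped. So Lemma 7 applies. For the remaining points we use induction on $i+j$. The neighbors $(i-1,j)$, $(i-1,j-1)$ and $(i,j-1)$ are consecutive and regular, so Case 3 applies. ∎

### 3.4 The Reduction

Let $\eta$ and $x^\circ$ be as in Lemma 6. Apply Lemma 3 with $\varepsilon=\eta/2$, and fix an integer $r\ge1$ with $2^{-r}<\varepsilon'$. Note that $r$ is an absolute constant. We build a board $B_Q$ from the following parts.

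**Constraints.** Each constraint of $S_Q$ becomes a gate or a constant node. Each occurrence of a variable is assigned to the corresponding corner.

**Input chain.** Take a seed $g_0$ and gates $g_1,\dots,g_r$. Link corner 2 of each $g_i$ to a constant node of its own. For $i\ge1$, link corner 1 of $g_{i-1}$ to corner 3 of $g_i$. We treat corner 1 of $g_r$ as one more occurrence of the input. In the incidence graph, the whole chain counts as a single new leaf.

**Variables.** Delete the vertices of variables that occur at most once. Replace every other variable vertex by a tree whose leaves are its occurrences and whose inner vertices have degree three. Doing this in the cyclic order of a planar embedding keeps the graph planar. Each inner vertex becomes a *branching* coupler with two links at corner 1 and one link at corner 2. Each tree edge becomes a path of couplers with one link at each corner.

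A coupler changes a value $x$ to $\varphi^2/x$, and two such changes cancel. We give a path an odd number of intermediate couplers if exactly one of its ends is corner 2 of a branching coupler, and an even number otherwise. If linked corners agree, the coupler conditions then say that all occurrences of a variable have a common value $x$ and that the coupler corners carry $x$ or $\varphi^2/x$ accordingly.

**Layout.** We place these parts in $T$. The six edges of $T$ at a node form three consecutive pairs, one pair for each point of the triangle. We use the following local patterns.

- At a gate or seed, the links form angles of $120^\circ$, so they belong to different corners. The input chain is a zigzag path with pendant edges and has constant size.
- At a coupler on a path, the two links form an angle of $120^\circ$ or $180^\circ$.
- At a branching coupler, two links form one of the three pairs, and the third has an angle of at least $120^\circ$ with both.

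We may number the points of each node freely, and we may choose which path meets corner 2 of a branching coupler. So the cyclic order of the paths at a node does not matter.

A planar graph of maximum degree three has a crossing-free drawing along the edges of a square grid of polynomial size, and such a drawing can be computed in polynomial time [19]. Shear this grid into $T$ and scale it by a large constant. In a constant-size neighborhood of each vertex and bend, reroute the paths to obtain the patterns above. To change the parity of a path, replace two consecutive edges in a long straight part by three sides of a regular hexagon.

Two links that use the same down-triangle would meet at an angle of $60^\circ$ at *different* corners of a node. Our patterns exclude this, so we obtain a board. Translate it into the region $4\le i,j\le n$ for a polynomially large $n$, and add the clamps. This is the anchored board $B_Q$, and we write $G_Q$ for its graph.

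The input chain iterates the function
$$\psi(x)=\frac{2+1/x}{\varphi}.$$
This function is injective on the positive reals and fixes $\varphi$. It maps $[3/2,7/4]$ into itself, and $|\psi'|<1/2$ on this interval.

**Lemma 9.** *If $Q$ is a yes-instance, then $G_Q$ has a representation.*

*Proof.* Assign $x_1=x^\circ$, $x_2=\varphi$ and $x_3=1/(\varphi x^\circ-2)$ to the seed. For $i\geq1$, assign $(\psi^i(x^\circ),\varphi,\psi^{i-1}(x^\circ))$ to $g_i$. Since $|\psi^r(x^\circ)-\varphi|<2^{-r}<\varepsilon'$, the input $\psi^r(x^\circ)$ extends to a solution of $S_Q$ with all values within $\eta/2$ of $\varphi$.

Assign this solution to the constraint nodes and propagate it through the couplers, whose numbers are then within $\eta$ of $\varphi$. Assign $\varphi$ to all corners of constant nodes. Now Lemma 6 applies. ∎

**Lemma 10.** *If $G_Q$ has a representation, then $Q$ is a yes-instance.*

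*Proof.* By Lemma 4, all node conditions hold. By Lemmas 5 and 8, linked corners outside the clamps have equal values. Hence the values define a solution of $S_Q$.

The seed has $x_2=\varphi$. If also $x_1=\varphi$, then its equation gives $x_3=\varphi$, which its condition excludes. So $x_1\ne\varphi$, and the input $\psi^r(x_1)$ differs from $\varphi$. By Lemma 3, $Q$ is a yes-instance. ∎

*Proof (of Theorem 1).* The graph $G_Q$ is computable in polynomial time and has maximum degree at most 24. Theorem 2 and Lemmas 9 and 10 give ∃ℝ-hardness. Membership is Lemma 12 in Appendix B. ∎

## 4 Conclusion and Open Problems

We have shown that recognizing intersection graphs of orthogonal circles is ∃ℝ-complete. The result carries over to higher dimensions.

**Corollary 11.** *For every fixed $d\ge2$, it is ∃ℝ-complete to decide whether a graph is the intersection graph of spheres in $\mathbb R^d$ that are pairwise disjoint or orthogonal.*

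*Proof.* Membership is Lemma 12. Let $G^+$ be $G$ with an added universal vertex. It suffices to show that $G$ is representable in $\mathbb R^d$ if and only if $G^+$ is representable in $\mathbb R^{d+1}$.

Whether two spheres are orthogonal or disjoint depends only on their radii and the distance between their centers. Given spheres in $\mathbb R^d$, take the spheres in $\mathbb R^{d+1}$ with the same centers and radii. Add the hyperplane $\mathbb R^d$, and invert at a point on none of these surfaces.

Conversely, invert at a point of the universal sphere that lies on no other sphere. The universal sphere becomes a hyperplane through all other centers. Intersecting the other spheres with it gives a representation of $G$. ∎

Our graphs have bounded degree, but the frame and the gadgets are laid on top of each other.

**Open Problem 1.** *What is the complexity of the problem for planar input graphs, with nested circles allowed?*

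Every gadget also relies on triples of pairwise orthogonal circles.

**Open Problem 2.** *Does the problem remain ∃ℝ-hard for triangle-free graphs?*

## A Omitted Details

### A.1 Proof of Lemma 3

Write each variable as $x=\varphi(1+d)$, and call $d$ its *deviation*. We first show that golden systems can add and multiply deviations.

**Basic operations.** Two constraints $xy=2+1/z$ and $x'y'=2+1/z$ with a fresh variable $z$ enforce $xy=x'y'$. Taking $y=y'=\varphi$ copies a variable, so repeated arguments cause no difficulty. The equation $xx'=\varphi x''$ says that the deviation of $x''$ is
$$d\circ d':=d+d'+dd'.$$
Put $\kappa=\varphi^3$. The equations $x\varphi=2+1/z$ and $zx'=\varphi\cdot\varphi$ give $\varphi^2(1+d)=2+(1+d')/\varphi$, which is equivalent to $d'=\kappa d$. The constraint $x=\varphi$ provides the deviation 0.

**Addition and multiplication.** Given deviations $d,d'$, introduce deviations $a,b,w,s$ with
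$$a\circ(\kappa b)=0,\qquad a\circ b=d',\qquad \kappa w=(\kappa b)\circ(\kappa d),\qquad s=a\circ w.$$
Then $(1+a)(1+\kappa b)=1$ and $w=b+(1+\kappa b)d$. Consequently,
$$s=a+(1+a)b+(1+a)(1+\kappa b)d=d'+d.$$
For small $d,d'$, these equations are solved by $a=\kappa d'/(\kappa-1)$ and $b=-a/(\kappa(1+a))$. The product $p=dd'$ is then expressed by $p+(d+d')=d\circ d'$.

Each of these operations has constant size. For small arguments, all its auxiliary deviations can be chosen to tend to zero with the arguments.

**Encoding $Q$.** Let $Q$ have the variables $u_1,\dots,u_{k-1}$. Add a variable $u_k$ and the polynomial $u_1^2+\dots+u_k^2-1$. The enlarged system has a real root if and only if $Q$ is a yes-instance. Homogenize it with a variable $u_0$ to obtain quadratic forms $f_1,\dots,f_h$. Choose $m\geq1$, polynomial in the input size, such that the absolute values of the coefficients of each form sum to at most $2^m$.

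Let $\delta$ be the deviation of the input. Compute $d_0=\delta^m$, and introduce free deviations $d_1,\dots,d_k$. Write each $f_j$ as $f_j^+-f_j^-$ by separating positive and negative coefficients. Evaluate both parts at $(d_0,\dots,d_k)$, handling the coefficients by repeated doubling and addition, and require the two results to be equal.

A solution with $\delta\ne0$ gives the root $u_i=d_i/d_0$. This proves Property 1.

Conversely, let $u$ be a root and let $|\delta|\le1/2$. Put $d_i=\delta^mu_i$. Every argument and result of an addition or multiplication in this evaluation has absolute value at most $\max(|\delta|,2^m|\delta|^{2m})=|\delta|$. Hence all deviations tend to zero with $\delta$, uniformly in $Q$. This proves Property 2.

**Planarity.** Draw the incidence graph with straight edges so that no three edges cross in a point. Replace each crossing, between edges carrying $x$ and $y$, by the constraints
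$$xy=2+1/z,\qquad xy'=2+1/z,\qquad x'y=2+1/z$$
with fresh variables $x',y',z$. Beyond the crossing, the edges carry $x'$ and $y'$. The new constraints enforce $x'=x$ and $y'=y$. Their incidence graph can be drawn in a disk with $x,y,x',y'$ on the boundary in this cyclic order, so the resulting system is planar. Finally, $z=1/(xy-2)$ tends to $\varphi$ when $x$ and $y$ do. Both properties are therefore preserved. ∎

### A.2 Proof of Lemma 6

Represent the frame by the unit circles $e_v=[v,1]$. A triangle $t$ with centroid $m_t$ has the apex $V_t=\sqrt3\,[m_t,-1/3]$. Formula (1) gives the following inner products.

- $\langle e_v,e_w\rangle=0$ for lattice neighbors, and $\langle e_v,e_w\rangle\le-2$ for all other $v\ne w$.
- $\langle V_t,e_v\rangle=0$ for $v\in t$, and $\langle V_t,e_v\rangle\le-\sqrt3$ otherwise.
- $\langle V_t,V_{t'}\rangle=-2$ if $t,t'$ share an edge, and $\langle V_t,V_{t'}\rangle=-4$ if they have the same orientation and share a point. For all other $t\ne t'$ it is at most $-5$.

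For a seed with $x_2=\varphi$ and $x_1\in[\varphi,7/4]$, we have $x_3=1/(\varphi x_1-2)\in[6/5,\varphi]$. So every assigned number $x$ lies in $[6/5,7/4]$. Put $a=\sqrt{x/(1+x)}$ and $\alpha=1-a^2$. Then
$$\tfrac4{11}\le\alpha\le\tfrac5{11}<\tfrac6{11}\le a^2\le\tfrac7{11}.\tag{8}$$

Define all corners by (4). Outside the couplers, define $N_i$ and $M_i$ by (5) and (6). Represent a link at $v$ that uses $s$ by
$$L=V_s+2ae_v,$$
where $a$ belongs to the number at its corners. Among these vectors and the frame, adjacent vertices are orthogonal. This follows from (4)–(7) and, for a link and its corner, from $-2+2a/a=0$. We define $K$ in Step 2 and the remaining coupler circles in Step 4.

Call a vector $F$ *based at* the triangle $t$ if
$$F=V_t+\sum_{v\in t}f_ve_v,\qquad f_v\ge0,\qquad 0\le q(F)=|f|^2-1<2.$$
Its leading coefficient is at least $\sqrt3$, so its radius is less than 1. Its center lies in $t$. Corners are based at their node and have $q=1/x\le5/6$. Links are based at their down-triangle and have $q=3-4\alpha\le17/11$. Call a vector based at a node *inner* if $q(F)\le1/3$ and $f_i\le a_i$ for each corner $X_i$.

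**Step 1: Circles based at the same triangle.** Assume that $x_1x_2=2+1/x_3$, with all three numbers in $[6/5,7/4]$. Then
$$x_1,x_2\ge(2+\tfrac47)\cdot\tfrac47>\tfrac{10}7.$$
With $\mu_i=1+1/x_j+1/x_k-x_i$ we have
$$q(N_i)=a_j^2+a_k^2-1\in\left[\tfrac1{11},\tfrac3{11}\right],\qquad q(M_i)=\alpha_i^2\mu_i.$$
For $i\in\{1,2\}$,
$$0<1+\tfrac87-\tfrac74\le\mu_i<1+\tfrac7{10}+\tfrac56-\tfrac{10}7<\tfrac43.$$
Also $\alpha_i/a_j<a_j$ by (8). Hence $N_1,N_2,N_3,M_1,M_2$ are circles, and they are inner.

A circle $F$ based at the triangle is disjoint from $e_i$ if and only if $f_j^2+f_k^2<1$. This is immediate for $X_i$ and $N_j$, and likewise for a link at $v$ and the circle $e_v$. For the pairs $(M_i,e_i)$ and $(M_i,e_j)$ it follows from
$$\frac{\alpha_i^2}{a_j^2}+\frac{\alpha_i^2}{a_k^2}<2\alpha_i<1
\qquad\text{and}\qquad
a_i^2+\frac{\alpha_i^2}{a_k^2}<a_i^2+\alpha_i=1.$$

The remaining non-adjacent pairs of a gate fall into four groups.

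- The pairs $(X_i,X_j)$ and $(X_i,N_i)$ have inner product $-1$, and both members have $q<1$. They are separated.
- The pairs $(N_i,N_j)$ have inner product $-\alpha_k<-1/3$. They are separated.
- We have $\langle N_1,M_1\rangle=-\alpha_1(x_1-1)$. The gate equation gives $\mu_1=(x_2-1)(1+x_3)/(x_2x_3)$, and so
$$q(N_1)\,\mu_1=\left(1-\frac1{x_2x_3}\right)\frac{x_2-1}{x_2+1}\le\frac{33}{49}\cdot\frac3{11}=\frac9{49}<(x_1-1)^2.$$
Thus $(N_1,M_1)$ is separated, and by symmetry so is $(N_2,M_2)$.
- For $i\in\{1,2\}$ and $j\ne i$, we have $\langle X_j,M_i\rangle=-\alpha_i(x_i-1/x_j)<0$ and
$$\langle X_j,M_i\rangle^2-q(X_j)q(M_i)=\frac{\alpha_i^2}{x_j}\,h_{ij},\qquad h_{ij}:=x_i(x_ix_j-1)-1-\frac1{x_k}.$$
So this pair is separated if and only if $h_{ij}>0$.

If all three numbers are at least $3/2$, then $h_{ij}\ge15/8-5/3>0$. This settles gates. It also settles constants, because any two vertices of $I$ lie in some $I-M_k$, which is a gate after renumbering.

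**Step 2: The seed.** Put $x_2=\varphi$, and let $x_1=x$ range over $[\varphi,7/4]$ with $1/x_3=\varphi x-2$. Then
$$h_{12}=(x_1-1)\left(1+\frac1{x_3}\right),\qquad h_{21}=(x_2-1)\left(1+\frac1{x_3}\right),\qquad \frac{h_{13}}{x_3}=2\varphi-\frac{x^2+x}{\varphi}.$$
All three are positive, the last because $x^2+x<5<2\varphi^2$. The remaining quantity is
$$h_{23}=\varphi^2(x_3-1)-1/x.$$
It equals 1 at $x=\varphi$. At $x=7/4$ we have $x_3<1.21$, so $h_{23}<0.55-4/7<0$. Let $x^*\in(\varphi,7/4)$ be its smallest zero.

At $x=x^*$, the circles $X_3$ and $M_2$ touch externally. Their common point is given by a vector $P=\theta X_3+(1-\theta)M_2$ with $0<\theta<1$. This vector has $q(P)=0$ and is orthogonal to $X_3$, $M_2$ and $N_1$. Its coefficients of $e_1$ and $e_2$ lie in $(0,a_1)$ and $(0,a_2)$, respectively.

The point $P$ lies on none of $e_1,e_2,e_3$, as these circles are disjoint from $M_2$. It lies outside the closed disks of $X_1,X_2,N_2,N_3,M_1$, as each of these is separated from $X_3$ or from $M_2$.

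For $x$ near $x^*$, the vectors $X_3,M_2,N_1$ are independent. Their orthogonal complement is therefore spanned by a vector $K=V+\sum k_ie_i$ that tends to $P$ as $x\to x^*$. Orthogonality to $X_3$ gives $k_3=a_3$. For $x<x^*$, the span of $X_3,M_2$ has signature $(1,1)$, so $q(K)>0$.

Thus, for $x$ slightly below $x^*$, the vector $K$ is an inner circle that is disjoint from all its non-neighbors in the gadget. Fix such an $x$ as $x^\circ$.

**Step 3: Different triangles.** Let $F$ be based at $t$. For $w\notin t$ we have $\langle F,e_w\rangle\le-\sqrt3$, so $F$ and $e_w$ are separated.

Now let $F$ and $F'$ be non-adjacent circles defined so far, based at different triangles $t$ and $t'$. Dropping non-positive terms gives
$$\langle F,F'\rangle\le\langle V_t,V_{t'}\rangle+\sum_{v\in t\cap t'}f_vf'_v.$$
Hence they are separated if
$$\sigma:=\sum_{v\in t\cap t'}f_vf'_v+\sqrt{q(F)q(F')}<-\langle V_t,V_{t'}\rangle.$$
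By the Cauchy–Schwarz inequality, $\sigma<3+2=5$. If both triangles are nodes, then $\sigma<2+1=3$. Only two cases remain.

*Two down-triangles share a point $v$.* We need $\sigma<4$. Unless both links are at $v$, the sum vanishes and $\sigma<2$. If both are at $v$, they share a corner, because only three up-triangles contain $v$. Their common number is then less than $\varphi+1/25<5/3$. So $a^2<5/8$ and $\sigma=8a^2-1<4$.

*A node $t$ shares an edge with the down-triangle of a link $F'=V_{t'}+2ae_v$.* We need $\sigma<2$. If $v\notin t$ or $f_v=0$, then $\sigma\le\sqrt{17/11}<2$. Otherwise the link is attached to the corner of $t$ at $v$. As $F$ is not that corner, it is inner. Therefore
$$\sigma\le2a^2+\sqrt{(3-4\alpha)/3}<2a^2+2\alpha=2,$$
where we use $3-4\alpha\le187/121<192/121\le12\alpha^2$.

**Step 4: Couplers.** First let $x_1=x_2=\varphi$. Take the twelve circles of a constant node on the same triangle, and invert them in the circle $N_3$. The inversion fixes $N_3$ and its five neighbors $e_3,X_1,X_2,M_1,M_2$.

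The other six circles lie outside the closed disk of $N_3$. Indeed, four of them are separated from $N_3$, while $e_1$ and $e_2$ are disjoint from it and have a larger radius. Their images therefore lie inside $N_3$.

We use the twelve images for $I'$. The nine new circles lie in the union $U$ of the closed disks of the inner circles $N_3,M_1,M_2$. By Steps 1 and 3, the set $U$ avoids

- all frame circles except $e_3$,
- the disks of all vectors with $q\le5/6$ that are based at other up-triangles,
- the disks of all links not attached to the coupler, for any number in $[6/5,7/4]$, and
- the disks of the links attached to the coupler, for the number $\varphi$.

For each triangle, these disks form a compact family, and only boundedly many triangles are close enough to matter. So there is an absolute constant $\tau>0$ such that $U$ has distance greater than $2\tau$ from all these circles and disks. In particular, the sets $U$ of two different couplers are more than $2\tau$ apart.

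Now let $x_1$ vary near $\varphi$, with $x_1x_2=\varphi^2$. The unit vectors $e_3,\sqrt{x_1}X_1,\sqrt{x_2}X_2$ have pairwise inner products $0,0,-\varphi$. Their Gram matrix is thus constant and non-singular. Complete them to a basis by a unit normal that depends continuously on $x_1$. The linear map from the basis at $x_1=\varphi$ to the current basis preserves the bilinear form, and it tends to the identity as $x_1\to\varphi$. Applying it to the twelve circles gives a representation of $I'$ that contains the required circles $e_3,X_1,X_2$.

Choose $\eta\in(0,1/25)$ so small that, whenever $x_1$ and $x_2$ are within $\eta$ of $\varphi$, the nine new circles and the attached links move by less than $\tau$. Then the nine circles meet no circle outside $I'$. This completes the representation of $G_B$. ∎

## B ∃ℝ-Membership

**Lemma 12.** *For every $d\ge2$, deciding whether a graph has a representation by orthogonal spheres in $\mathbb R^d$ is in ∃ℝ.*

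*Proof.* For each vertex $v$, introduce a center $m_v\in\mathbb R^d$ and a radius $r_v>0$. Put $D_{uv}=|m_u-m_v|^2-r_u^2-r_v^2$. Require $D_{uv}=0$ for every edge $uv$, and $D_{uv}^2>4r_u^2r_v^2$ for every other pair of distinct vertices. This system has polynomial size, and its solutions are exactly the representations. ∎
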